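\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb, hyperref, enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathfrak B}
\newcommand{\one}{\mathbf 1}

\title[Noncommutative Leibniz rules via rearrangements]{Noncommutative and Vector-Valued Leibniz Rules via Rearrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the fractional Leibniz rule in noncommutative $L^r$ spaces, in any number of parameters and for all $\frac12<r\le\infty$, although the Coifman--Meyer theorem fails in these spaces when $r<1$. We also prove it, in the sharp range of orders, for functions with values in arbitrary Banach spaces. This settles a problem left open by Di Plinio, Li, Martikainen and Vuorinen, and shows that their UMD hypothesis is not needed.

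Both results follow from one inequality for the decreasing rearrangement of the derivative of a product, which also gives the weak-type $L^1$ endpoints. Finally, the Kato--Ponce commutator estimate extends to noncommutative $L^r$ spaces with $r<1$, except at the order $s=1$, where it is false.
\end{abstract}

\maketitle

\section{Introduction}

The fractional Leibniz rule, or Kato--Ponce inequality, is the estimate
\begin{equation}\label{eq:KP}
\|D^s(fg)\|_r\lesssim \|D^sf\|_{p_1}\|g\|_{q_1}+\|f\|_{p_2}\|D^sg\|_{q_2},\qquad \frac1{p_1}+\frac1{q_1}=\frac1{p_2}+\frac1{q_2}=\frac1r,
\end{equation}
where $D^s=(-\Delta)^{s/2}$. It goes back to \cite{KP, KPV}. For scalar functions on $\R^d$ it holds when $1<p_i,q_i\le\infty$ and $s>\max(0,\frac dr-d)$ or $s\in2\mathbb N$; see \cite{GO, MS, BL}. The bi-parameter version is due to Muscalu, Pipher, Tao and Thiele \cite{MPTT}.

The usual proof splits $fg$ into paraproducts and applies the Coifman--Meyer theorem, so its vector-valued extensions depend on the geometry of the spaces involved. Iterated Lebesgue spaces, including quasi-Banach ones, were treated in \cite{BM}, and certain UMD spaces which are not lattices in \cite{DO}. Di Plinio, Li, Martikainen and Vuorinen \cite[Corollary 1.6]{DLMV} proved \eqref{eq:KP} for a bounded product $X\times Y\to Z$ of any three UMD spaces, provided $s>d$. They left open the extension to the sharp range $s>\max(0,\frac dr-d)$. For Schatten classes, the UMD hypothesis also confines the product to $S_r$ with $1<r<\infty$.

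We remove these restrictions, in any number of parameters. Write $\R^d=\R^{d_1}\times\dots\times\R^{d_n}$ and $[n]=\{1,\dots,n\}$. For each $i\in[n]$ fix $s_i>0$ and $\kappa_i\in\{0,1\}$, and let $D_i$ be the Fourier multiplier with symbol
\[
\sigma_i(\xi_i)=(\kappa_i+|\xi_i|^2)^{s_i/2},\qquad \xi_i\in\R^{d_i}.
\]
Thus each derivative may be homogeneous or inhomogeneous. For $A\subseteq[n]$ put $D_A=\prod_{i\in A}D_i$, and let $D=D_{[n]}$. We call $r\in(0,\infty]$ \emph{admissible} if
\begin{equation}\label{eq:adm}
s_i>\frac{d_i}{r}-d_i\quad\text{or}\quad s_i\in2\mathbb N,\qquad\text{for every } i\in[n].
\end{equation}
Every $r\ge1$ is admissible. We work in two settings.

\begin{itemize}[leftmargin=1.1cm]
\item[(N)] $\M$ is a von Neumann algebra with a normal semifinite faithful trace $\tau$, and $(\alpha_u)_{u\in\R^d}$ is a group of trace-preserving $*$-automorphisms. The elements $f,g\in L^1(\M)\cap\M$ are \emph{smooth}: their orbits under $\alpha$ are $C^\infty$ in the norm of $L^1(\M)\cap\M$. Fourier multipliers are defined with $\alpha_u$ in place of translation by $u$, and $\|f\|_p=\tau(|f|^p)^{1/p}$. In this setting we put $c=1$.
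\item[(V)] $X,Y$ are complex Banach spaces, and $Z$ is a quasi-Banach space for which $\|\cdot\|_Z^c$ is subadditive, where $0<c\le1$. A bilinear product $X\times Y\to Z$ with $\|xy\|_Z\le\|x\|_X\|y\|_Y$ is given. The functions $f:\R^d\to X$ and $g:\R^d\to Y$ are Schwartz, with finite-dimensional ranges if $c<1$. Here $\alpha_uf=f(\cdot+u)$, and $\|\cdot\|_p$ is the vector-valued $L^p$ quasinorm.
\end{itemize}

Setting (N) contains operator-valued functions on $\R^d$, quantum tori and quantum Euclidean spaces. It also contains matrix algebras with $\alpha_u(f)=e^{iuH}fe^{-iuH}$, where $D^s$ is the Schur multiplier $|\lambda_j-\lambda_k|^s$ formed from the eigenvalues of the Hermitian matrix $H$. Product estimates in Besov norms on quantum Euclidean spaces can be found in \cite{McD}.

\begin{theorem}\label{thm:nc}
In setting \textup{(N)}, let $r$ be admissible, and for each $A\subseteq[n]$ let $1\le p_A,q_A\le\infty$ satisfy $\frac1{p_A}+\frac1{q_A}=\frac1r$. Then
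\begin{equation}\label{eq:main}
\|D(fg)\|_r\lesssim\sum_{A\subseteq[n]}\|D_Af\|_{p_A}\|D_{A^c}g\|_{q_A}
\end{equation}
if all the $p_A,q_A$ are greater than $1$, or if the pair $(p_A,q_A)$ does not depend on $A$. In all other cases \eqref{eq:main} holds with the $L^{r,\infty}$ quasinorm on the left. The constants do not depend on $(\M,\tau,\alpha)$.
\end{theorem}

\begin{theorem}\label{thm:vv}
The conclusions of Theorem \ref{thm:nc} hold in setting \textup{(V)} whenever $\min(r,c)$ is admissible. The constants depend on $X,Y,Z$ only through $c$.
\end{theorem}

The case $n=c=1$ of Theorem \ref{thm:vv} solves the problem from \cite{DLMV}, for all Banach spaces. The condition \eqref{eq:adm} on $r$ cannot be weakened even for scalar functions \cite{GO}.

Both theorems follow from an inequality in which the exponents $p_A,q_A,r$ do not appear. Let $f^*$ be the decreasing rearrangement of $f$, which in setting (N) is its singular value function, and let $f^{**}(t)=\frac1t\int_0^tf^*$.

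\begin{theorem}\label{thm:rearr}
In either setting, let $\rho\le c$ be admissible. Then, for all $t>0$,
\begin{equation}\label{eq:rearr}
\int_0^t\big(D(fg)\big)^*(x)^\rho\,dx\lesssim\int_0^t\Big(\sum_{A\subseteq[n]}(D_Af)^{**}(x)\,(D_{A^c}g)^{**}(x)\Big)^\rho dx,
\end{equation}
with a constant depending only on $\rho$ and on the $d_i$ and $s_i$.
\end{theorem}

Each factor on the right is averaged only once, whatever the number of parameters. This is why the weak-type endpoints have no logarithmic loss. We have not found \eqref{eq:rearr} in the literature, even for scalar functions.

The method also applies to the commutator estimate of \cite{KP}. Let $J^s=(1-\Delta)^{s/2}$ and $\|\nabla f\|_p=\sum_l\|\partial_lf\|_p$.

\begin{theorem}\label{thm:comm}
In setting \textup{(N)}, let $1<p_1,p_2,q_2\le\infty$ and $1<q_1<\infty$ satisfy $\frac1{p_1}+\frac1{q_1}=\frac1{p_2}+\frac1{q_2}=\frac1r$. Let $s>\max(0,\frac dr-d)$ or $s\in2\mathbb N$. If $s\ne1$, then
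\begin{equation}\label{eq:comm}
\|J^s(fg)-fJ^sg\|_r\lesssim\|\nabla f\|_{p_1}\|J^{s-1}g\|_{q_1}+\|J^sf\|_{p_2}\|g\|_{q_2},
\end{equation}
with a constant independent of $(\M,\tau,\alpha)$. If $s=1$ and $r<1$, there is no such constant.
\end{theorem}

A different failure at order one, that of Calder\'on's commutator theorem on quantum spaces, was recently found by Chen and Hong \cite{CH}.

Theorem \ref{thm:nc} cannot be deduced from H\"older-type bounds for paraproducts. As we show in Section \ref{sec:counter}, such bounds fail for matrices when $r<1$, and in two parameters they fail for some Banach exponents as well. We use instead the decomposition of Bourgain and Li \cite{BL}, which was developed further in \cite{Li, OW, BZ}. Once $D^sf\cdot g$ and $f\cdot D^sg$ are subtracted, the interaction between two frequency scales decays with their distance. Estimating each interaction in norm then gives the case in which $(p_A,q_A)$ is independent of $A$. For scalar functions that case is due to Bourgain and Li and to Oh and Wu \cite{OW}, and their argument needs little change here.

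When the pairs are different, as in the familiar bound $\|D^sf\|_r\|g\|_\infty+\|f\|_\infty\|D^sg\|_r$, the norms of the interactions are not summable in general. The new step is to sum over the scales at each fixed value of the rearrangement variable, using $f^{**}$ in place of a maximal function. The summation itself is the pointwise interpolation argument of Hedberg \cite{He} and Oru (see \cite{BrM}).

Section \ref{sec:review} collects the facts we need about rearrangements, and Section \ref{sec:def} contains the definitions and the symbol estimates. Theorems \ref{thm:nc}--\ref{thm:rearr} are proved in Section \ref{sec:main}, and the positive part of Theorem \ref{thm:comm} in Section \ref{sec:comm}. The counterexamples are in Section \ref{sec:counter}. One Fourier series computation is left to Section \ref{sec:ball}.

\section{Rearrangements: some background}\label{sec:review}

For $t>0$ let
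\[
f^*(t)=\inf\{\lambda\ge0:\ d_f(\lambda)\le t\},
\]
where $d_f(\lambda)=\tau(\one_{(\lambda,\infty)}(|f|))$ in setting (N), and $d_f(\lambda)=|\{\|f\|>\lambda\}|$ in setting (V). Then $\|f\|_p=\|f^*\|_{L^p(0,\infty)}$ and $\|f\|_{r,\infty}=\sup_t t^{1/r}f^*(t)$. We have
\begin{equation}\label{eq:basic}
(\alpha_uf)^*=f^*\le f^{**},\qquad (fg)^*(2t)\le f^*(t)\,g^*(t).
\end{equation}
In setting (N) the last inequality is in \cite[Lemma 2.5]{FK}. In setting (V) it holds because $\{\|fg\|>\lambda\lambda'\}\subseteq\{\|f\|>\lambda\}\cup\{\|g\|>\lambda'\}$.

\begin{notation}
All vector-valued integrals, series and limits are taken in the Banach space $E=L^1\cap L^\infty$ of the relevant operators or functions. If $c<1$, all the products we form take values in a fixed finite-dimensional subspace of $Z$, and we define $E$ using any norm on that subspace.
\end{notation}

If $h_m\to h$ in $E$, then $h_m^*\to h^*$ pointwise, since $|(h_m^*)^c-(h^*)^c|\le\|h_m-h\|_\infty^c$. By Fatou's lemma, $\|\cdot\|_r$ is therefore lower semicontinuous on $E$. Also, $\|\cdot\|_r^\rho$ is subadditive for $\rho\le\min(r,c)$; for setting (N) and $r<1$ see \cite[Theorem 4.9]{FK}. Put
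\[
K_{t,\rho}(h)=\int_0^th^*(x)^\rho\,dx.
\]
The next lemma is known (see \cite[Section 4]{FK}). We include a proof by testing in $L^\rho$ on sets of prescribed measure, a device which is used for weak-$L^p$ quasinorms in \cite[Section 2]{BM}.

\begin{lemma}\label{lem:subadd}
For $0<\rho\le c$, the functional $K_{t,\rho}$ is subadditive and continuous on $E$. For $X$-valued and $Y$-valued functions this holds for all $\rho\le1$.
\end{lemma}

\begin{proof}
In setting (V) we have $K_{t,\rho}(h)=\sup_{|G|\le t}\int_G\|h\|^\rho$, which is subadditive.

In setting (N), replace $\M$ by $\M\,\overline\otimes\,L^\infty(0,1)$ and $h$ by $h\otimes1$. This does not change $h^*$. It suffices to show that
\[
K_{t,\rho}(h)=\sup\{\|he\|_\rho^\rho:\ e\text{ a projection},\ \tau(e)\le t\}.
\]
For such an $e$ we have $(he)^*\le h^*\one_{(0,t)}$, which gives one inequality. For the other, let $\lambda=h^*(t)$. If $\lambda=0$, take $e$ to be the support of $|h|$. If $\lambda>0$, then
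\[
\tau(\one_{(\lambda,\infty)}(|h|))\le t\le\tau(\one_{[\lambda,\infty)}(|h|))<\infty.
\]
So there is $a\in[0,1]$ for which $e=\one_{(\lambda,\infty)}(|h|)\otimes1+\one_{\{\lambda\}}(|h|)\otimes\one_{(0,a)}$ has trace $t$. In both cases $e$ commutes with $|h|$, and $\|he\|_\rho^\rho=\tau(|h|^\rho e)=K_{t,\rho}(h)$.

Continuity follows from subadditivity and the bound $K_{t,\rho}(h)\le t\|h\|_\infty^\rho$.
\end{proof}

We also use two classical facts from \cite{BS}. Hardy's inequality states that $\|f^{**}\|_{L^p(0,\infty)}\le p'\|f\|_p$ for $1<p\le\infty$. The Hardy--Littlewood--P\'olya principle states that, for nonnegative nonincreasing functions $F,G$ on $(0,\infty)$,
\begin{equation}\label{eq:HLP}
\int_0^tF\le\int_0^tG\ \text{ for all }t>0\quad\Longrightarrow\quad\|F\|_{L^a}\le\|G\|_{L^a}\ \text{ for all }1\le a\le\infty.
\end{equation}

\section{Definitions and an outline of the argument}\label{sec:def}

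\subsection{Definitions}

\begin{definition}
Let $\B$ be the algebra of Fourier transforms of finite complex measures $\nu$, normed by the total variation of $\nu$. For $m(\xi)=\int e^{iu\cdot\xi}d\nu(u)$, respectively $m(\xi,\eta)=\int e^{i(u\cdot\xi+v\cdot\eta)}d\nu(u,v)$, we set
\[
T_mf=\int\alpha_uf\,d\nu(u),\qquad T_m(f,g)=\int\alpha_uf\cdot\alpha_vg\,d\nu(u,v).
\]
\end{definition}

These elements of $E$ depend continuously on $m\in\B$. Since $\alpha_u$ preserves products, the operator $T_{m_0}T_m(T_{m_1}f,T_{m_2}g)$ has symbol $m_0(\xi+\eta)m(\xi,\eta)m_1(\xi)m_2(\eta)$. By Lemma \ref{lem:subadd}, $f\mapsto f^{**}(t)$ is a continuous $\alpha$-invariant norm. Hence
\begin{equation}\label{eq:conv}
(T_mf)^*(t)\le(T_mf)^{**}(t)\le\|m\|_\B\,f^{**}(t),
\end{equation}
and likewise for $g$.

For the rest of this section we consider one parameter and omit the index $i$. Thus $\sigma(\xi)=(\kappa+|\xi|^2)^{s/2}$ on $\R^d$. Fix a smooth function $\varphi$ which equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$, and put $\varphi_j=\varphi(2^{-j}\cdot)$.

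\begin{definition}
The \emph{scales} are the integers $j\in\Z$ if $\kappa=0$, and the integers $j\ge0$ if $\kappa=1$. For a scale $j$ we put
\[
\psi_j=\varphi_j-\varphi_{j-1},\qquad\Omega_j=\{2^{j-1}\le|\xi|\le2^{j+1}\},
\]
except that $\psi_0=\varphi$ and $\Omega_0=\{|\xi|\le2\}$ when $\kappa=1$. We write $\Delta_j=T_{\psi_j}$ and $S_j=T_{\varphi_j}$.
\end{definition}

The derivatives $\partial_l$ of a smooth element are those of its orbit at $u=0$, and $\Delta=\sum_l\partial_l^2$. If $2L>s$, a dyadic decomposition shows that $m=\sigma(\xi)(1+|\xi|^2)^{-L}$ belongs to $\B$. The multiplier with symbol $\sigma$ is then $D=T_m(1-\Delta)^L$, with $L$ an integer. The same definition gives $J^a$ for every real $a$. Integration by parts shows that $DT_\chi=T_\chi D=T_{\sigma\chi}$ for $\chi\in C_c^\infty$.

\begin{definition}
Fix $0<\rho\le1$. For a function $m$ on a compact subset $\Omega$ of a Euclidean space, let
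\[
[m]_\Omega=\inf\Big\{\Big(\sum_{\ell\ge1}|a_\ell|^\rho\Big)^{1/\rho}:\ m(\zeta)=\sum_{\ell\ge1}a_\ell e^{iw_\ell\cdot\zeta}\text{ for all }\zeta\in\Omega\Big\},
\]
where the real frequencies $w_\ell$ are arbitrary.
\end{definition}

\subsection{Technical results: expansions of the symbols}

The quantity $[\,\cdot\,]_\Omega$ is submultiplicative, and its $\rho$-th power is countably subadditive. It does not increase under a linear substitution which maps the new domain into the old one. If $m$ is smooth in a fixed neighborhood of $\Omega$, then $[m]_\Omega$ is controlled by finitely many derivatives of $m$ there: multiply by a cutoff and expand in a Fourier series on a large cube. Rescaling by $2^j$ therefore gives
\begin{equation}\label{eq:annulus}
[\partial^\beta\sigma]_{\Omega_j}\lesssim2^{j(s-|\beta|)},\qquad\|\psi_j\|_\B\lesssim1,\qquad\|\psi_j/\sigma\|_\B\lesssim2^{-js}.
\end{equation}
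Admissibility enters only through the next lemma, which is proved in Section \ref{sec:ball}.

\begin{lemma}\label{lem:ball}
If $\rho\le1$ is admissible, then $[\sigma]_{\{|\xi|\le2^j\}}\lesssim2^{js}$ for every scale $j$.
\end{lemma}

For $a\ne0$ and $0<\theta\le\frac12$, put
\[
w_{a,\theta}(j,k)=2^{a(\theta j+(1-\theta)k)}+2^{a((1-\theta)j+\theta k)}.
\]
When $a>0$, this is comparable to $2^{a\max(j,k)-\theta a|j-k|}$. The next lemma is the Bourgain--Li gain, expressed through double Fourier series as in \cite[Section 2.2]{BZ}.

\begin{lemma}\label{lem:gain}
Let $\rho\le1$ be admissible, let $\theta=\frac{\min(1,s)}{2s}$, and put $b(\xi,\eta)=\sigma(\xi+\eta)-\sigma(\xi)-\sigma(\eta)$. For all scales $j,k$,
\[
[b]_{\Omega_j\times\Omega_k}\lesssim w_{s,\theta}(j,k).
\]
\end{lemma}

\begin{proof}
By symmetry we may assume that $j\ge k$. If $j\le k+3$, then $\xi$, $\eta$ and $\xi+\eta$ lie in the ball of radius $2^{j+2}$. Lemma \ref{lem:ball} bounds each of the three terms of $b$ by a multiple of $2^{js}$.

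If $j\ge k+4$, write
\[
\sigma(\xi+\eta)-\sigma(\xi)=\eta\cdot\int_0^1\nabla\sigma(\xi+t\eta)\,dt,
\]
and substitute $\xi=2^j\xi'$, $\eta=2^k\eta'$. On the set $\{\frac14<|\xi'|<4,\ |\eta'|<3\}$ we have $|\xi'+t2^{k-j}\eta'|\ge\frac1{16}$. On this set the expression is therefore $2^{j(s-1)+k}$ times a function of $(\xi',\eta')$ whose derivatives of each order are uniformly bounded. Using \eqref{eq:annulus} for the term $\sigma(\eta)$, we get
\[
[b]_{\Omega_j\times\Omega_k}\lesssim2^{j(s-1)+k}+2^{ks}\lesssim2^{js-\theta s(j-k)}.\qedhere
\]
\end{proof}

\subsection{The method in one parameter}

Lemma \ref{lem:gain} expresses $D(fg)-Df\cdot g-f\cdot Dg$ as a series of products $\alpha_u\Delta_jf\cdot\alpha_v\Delta_kg$. We apply $K_{t,\rho}$ term by term. The shifts $\alpha_u,\alpha_v$ then disappear, by \eqref{eq:basic}, so large translations cost nothing. By \eqref{eq:conv} and \eqref{eq:annulus},
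\[
(\Delta_jf)^*(x)\lesssim\min\big(f^{**}(x),\,2^{-js}(Df)^{**}(x)\big),
\]
and similarly for $g$. For each fixed $x$, the sums in $j$ and $k$ are now geometric series. Their value is bounded by weighted geometric means of $(Df)^{**}g^{**}$ and $f^{**}(Dg)^{**}$. Every step is compatible with tensor products of symbols, and we carry it out directly in $n$ parameters.

\section{Multi-parameter Leibniz rules}\label{sec:main}

\subsection{Summation over the scales}

Let $R$ be a finite set, possibly empty, and let $a_i\ne0$ for $i\in R$. For $j\in\Z^R$ and $A\subseteq R$, write $\langle j\rangle_A=\sum_{i\in A}a_ij_i$.

\begin{lemma}\label{lem:sum}
Let $\omega\in(0,1)^R$, and put $\omega(A)=\prod_{i\in A}\omega_i\prod_{i\in R\setminus A}(1-\omega_i)$. For any $\rho>0$ and any numbers $F_A\ge0$,
\[
\sum_{j\in\Z^R}\Big(2^{\sum_i\omega_ia_ij_i}\min_{A\subseteq R}2^{-\langle j\rangle_A}F_A\Big)^\rho\lesssim\Big(\prod_{A\subseteq R}F_A^{\omega(A)}\Big)^\rho .
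\]
\end{lemma}

\begin{proof}
We may assume that all the $F_A$ are positive. For $U,V>0$, splitting the sum where $2^{-a_ij_i}V=U$ gives
\[
\sum_{j_i\in\Z}\big(2^{\omega_ia_ij_i}\min(U,2^{-a_ij_i}V)\big)^\rho\lesssim(U^{1-\omega_i}V^{\omega_i})^\rho .
\]
Fix $i\in R$ and the other coordinates of $j$. Apply this with $U=\min_A2^{-\langle j\rangle_A}F_A$ and $V=\min_A2^{-\langle j\rangle_A}F_{A\cup\{i\}}$, both minima being over $A\subseteq R\setminus\{i\}$. Since
\[
U^{1-\omega_i}V^{\omega_i}\le\min_{A\subseteq R\setminus\{i\}}2^{-\langle j\rangle_A}F_A^{1-\omega_i}F_{A\cup\{i\}}^{\omega_i},
\]
the lemma follows by induction on the cardinality of $R$.
\end{proof}

\begin{proposition}\label{prop:sum}
Let $\rho\le c$ and $0<\theta_i\le\frac12$. Let $(f_j)$ and $(g_k)$ be bounded families in $E$, indexed by subsets of $\Z^R$. Suppose that
\[
h=\sum_{j,k,\ell}\gamma_{jk\ell}\,\alpha_{u_{jk\ell}}f_j\cdot\alpha_{v_{jk\ell}}g_k,\qquad\Big(\sum_\ell|\gamma_{jk\ell}|^\rho\Big)^{1/\rho}\lesssim\prod_{i\in R}w_{a_i,\theta_i}(j_i,k_i),
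\]
where $\sum_{j,k,\ell}|\gamma_{jk\ell}|<\infty$.
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=.9cm]
\item Suppose that $F_A,G_A$ are nonnegative measurable functions with $f_j^*\lesssim2^{-\langle j\rangle_A}F_A$ and $g_k^*\lesssim2^{-\langle k\rangle_A}G_A$ for all $A\subseteq R$. Then
\[
K_{t,\rho}(h)\lesssim\int_0^t\Big(\sum_{A\subseteq R}F_AG_{R\setminus A}\Big)^\rho .
\]
\item Suppose that $1\le p,q\le\infty$, $\frac1p+\frac1q=\frac1r$ and $\rho\le r$. If $F_A,G_A$ are numbers with $\|f_j\|_p\lesssim2^{-\langle j\rangle_A}F_A$ and $\|g_k\|_q\lesssim2^{-\langle k\rangle_A}G_A$ for all $A\subseteq R$, then $\|h\|_r\lesssim\sum_AF_AG_{R\setminus A}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:basic},
\[
K_{t,\rho}(\alpha_uf_j\cdot\alpha_vg_k)\le\int_0^t\big(f_j^*(x/2)g_k^*(x/2)\big)^\rho dx\le2\int_0^t(f_j^*g_k^*)^\rho .
\]
Apply Lemma \ref{lem:subadd} and multiply out the product of the weights $w_{a_i,\theta_i}$. This gives
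\[
K_{t,\rho}(h)\lesssim\sum_\omega\int_0^t\sum_j\Big(2^{\sum_i\omega_ia_ij_i}f_j^*(x)\Big)^\rho\,\sum_k\Big(2^{\sum_i(1-\omega_i)a_ik_i}g_k^*(x)\Big)^\rho dx,
\]
where $\omega$ runs over the finitely many tuples with $\omega_i\in\{\theta_i,1-\theta_i\}$.

Fix $x$. Apply Lemma \ref{lem:sum} with $\omega$ to the sum in $j$, and with $1-\omega$ to the sum in $k$. Since $(1-\omega)(R\setminus A)=\omega(A)$ and $\sum_A\omega(A)=1$, the integrand is at most a constant times
\[
\Big(\prod_{A\subseteq R}\big(F_A(x)G_{R\setminus A}(x)\big)^{\omega(A)}\Big)^\rho\le\Big(\sum_{A\subseteq R}F_A(x)G_{R\setminus A}(x)\Big)^\rho .
\]
This proves (a).

For (b), H\"older's inequality and the subadditivity and lower semicontinuity of $\|\cdot\|_r^\rho$ give $\|h\|_r^\rho\le\sum_{j,k,\ell}|\gamma_{jk\ell}|^\rho\|f_j\|_p^\rho\|g_k\|_q^\rho$. We sum in the same way.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rearr}}

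For $N\ge0$, let $f^N$ and $g^N$ be obtained from $f$ and $g$ by applying $S_N$ in every parameter. They converge to $f$ and $g$ in $E$, together with all their derivatives. By the ordinary product rule and the definition of $D$, it follows that $D(f^Ng^N)\to D(fg)$ in $E$. By Lemma \ref{lem:subadd}, it is enough to bound $K_{t,\rho}(D(f^Ng^N))$ by the right side of \eqref{eq:rearr}, uniformly in $N$.

The product $f^Ng^N$ is unchanged by $S_{N+2}$ in each parameter. Hence $D(f^Ng^N)=T_m(f,g)$, where
\[
m(\xi,\eta)=\prod_{i=1}^n\big(\sigma_i(\xi_i)+\sigma_i(\eta_i)+b_i(\xi_i,\eta_i)\big)\varphi_N(\xi_i)\varphi_N(\eta_i).
\]
On the support of $\varphi_N(\xi_i)\varphi_N(\eta_i)$ we have
\begin{equation}\label{eq:bi}
b_i(\xi_i,\eta_i)=\sum_{j_i,k_i\le N+1}b_i(\xi_i,\eta_i)\psi_{j_i}(\xi_i)\psi_{k_i}(\eta_i),
\end{equation}
the sum being over scales. When $\kappa_i=0$ this remains true at $\xi_i=0$ and at $\eta_i=0$, because $b_i$ vanishes there. In each term of \eqref{eq:bi}, expand $b_i$ into exponentials by Lemma \ref{lem:gain}. We have $\sum_{j_i,k_i\le N+1}w_{s_i,\theta_i}(j_i,k_i)<\infty$, so the resulting series converges absolutely in $\B$.

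Multiplying out the product that defines $m$, we obtain
\[
D(f^Ng^N)=\sum_{P,Q,R}h_{P,Q,R}.
\]
Here $(P,Q,R)$ runs over the $3^n$ ordered partitions of $[n]$ into three possibly empty sets. They record the parameters in which we choose $\sigma_i(\xi_i)$, $\sigma_i(\eta_i)$ and $b_i$, respectively. Each $h_{P,Q,R}$ has the form in Proposition \ref{prop:sum}, with $a_i=s_i$ and
\[
f_j=\Big(\prod_{i\in R}\Delta^{(i)}_{j_i}\Big)D_Pf^N,\qquad g_k=\Big(\prod_{i\in R}\Delta^{(i)}_{k_i}\Big)D_Qg^N,
\]
where $\Delta^{(i)}$ acts in the $i$-th parameter. Indeed, its coefficients are products of one-parameter coefficients, so their $\ell^\rho$ quasinorms multiply.

For $A\subseteq R$ we can write $f_j=T_{m_{j,A}}D_{P\cup A}f$, with
\[
m_{j,A}(\xi)=\prod_{i\in A}\frac{\psi_{j_i}(\xi_i)}{\sigma_i(\xi_i)}\prod_{i\in R\setminus A}\psi_{j_i}(\xi_i)\prod_{i=1}^n\varphi_N(\xi_i).
\]
In the same way $g_k=T_{m_{k,A}}D_{Q\cup A}g$. By \eqref{eq:annulus},
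\begin{equation}\label{eq:mjA}
\|m_{j,A}\|_\B\lesssim2^{-\langle j\rangle_A}.
\end{equation}
By \eqref{eq:conv}, the hypothesis of Proposition \ref{prop:sum}(a) holds with $F_A=(D_{P\cup A}f)^{**}$ and $G_A=(D_{Q\cup A}g)^{**}$. The sets $P\cup A$ and $Q\cup(R\setminus A)$ are complementary in $[n]$. Thus each product $F_AG_{R\setminus A}$ is one of the terms on the right of \eqref{eq:rearr}. Summing over $(P,Q,R)$ finishes the proof. \qed

\subsection{Proof of Theorems \ref{thm:nc} and \ref{thm:vv}}

Let $\Phi=\sum_A(D_Af)^{**}(D_{A^c}g)^{**}$, which is a nonincreasing function. Let $\Lambda$ be the sum on the right of \eqref{eq:main}.

\smallskip
\emph{i) All the exponents $p_A,q_A$ exceed $1$.} Use Theorem \ref{thm:rearr} with $\rho=\min(r,c)$, and then \eqref{eq:HLP} with $a=r/\rho$. This gives $\|D(fg)\|_r\lesssim\|\Phi\|_{L^r(0,\infty)}$. The inequalities of H\"older and Hardy give $\|\Phi\|_{L^r(0,\infty)}\lesssim\Lambda$.

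\smallskip
\emph{ii) The pair $(p_A,q_A)=(p,q)$ is constant.} Again let $\rho=\min(r,c)$. Since $\|T_mf\|_p\le\|m\|_\B\|f\|_p$, the bound \eqref{eq:mjA} lets us apply Proposition \ref{prop:sum}(b) to each $h_{P,Q,R}$, with $F_A=\|D_{P\cup A}f\|_p$ and $G_A=\|D_{Q\cup A}g\|_q$. Hence $\|D(f^Ng^N)\|_r\lesssim\Lambda$. Let $N\to\infty$ and use lower semicontinuity.

\smallskip
\emph{iii) Some exponent equals $1$.} Then $r\le1$. Condition \eqref{eq:adm} is open, so we can choose an admissible $\rho<\min(r,c)$. By H\"older's inequality, $f^{**}(x)\le x^{-1/p}\|f\|_p$ for all $1\le p\le\infty$. Thus $\Phi(x)\le\Lambda x^{-1/r}$, and Theorem \ref{thm:rearr} gives
\[
t\,\big(D(fg)\big)^*(t)^\rho\le K_{t,\rho}(D(fg))\lesssim\Lambda^\rho\int_0^tx^{-\rho/r}dx\lesssim\Lambda^\rho t^{1-\rho/r}.
\]
This is the estimate $\|D(fg)\|_{r,\infty}\lesssim\Lambda$. \qed

\section{Analogous results for commutators}\label{sec:comm}

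We prove \eqref{eq:comm} for $s\ne1$. Here $n=1$, $\sigma(\xi)=(1+|\xi|^2)^{s/2}$, $\rho=\min(r,1)$, and $a=s-1\neq0$. Define
\[
\tilde b(\xi,\eta)=\begin{cases}\sigma(\xi+\eta)-\sigma(\eta),&s<1,\\ \sigma(\xi+\eta)-\sigma(\eta)-(\sigma(\xi)-1)-\xi\cdot\nabla\sigma(\eta),&s>1.\end{cases}
\]

\begin{lemma}\label{lem:comm}
There is $\theta\in(0,\frac12]$ such that, for all $j,k\ge0$, we can write $\tilde b=\sum_{l=1}^d\xi_lm_l$ on $\Omega_j\times\Omega_k$, with $[m_l]_{\Omega_j\times\Omega_k}\lesssim w_{a,\theta}(j,k)$.
\end{lemma}

\begin{proof}
For $s<1$ take $\theta=\frac12$. Since $a<0$, it suffices to prove the bound $2^{a\max(j,k)}$. For $s>1$ take $\theta=\delta/a$, where $\delta=\frac12\min(1,a)$. Then we need the bound $2^{a\max(j,k)-\delta|j-k|}$.

\emph{i) The case $j\ge1$ and $k\le j+3$.} Put $m_l=\xi_l|\xi|^{-2}\tilde b$, and note that $[\xi_l|\xi|^{-2}]_{\Omega_j}\lesssim2^{-j}$. If $s<1$, Lemma \ref{lem:ball} gives $[\tilde b]\lesssim2^{js}$, so $[m_l]\lesssim2^{ja}$. If $s>1$, then $\tilde b=b+1-\xi\cdot\nabla\sigma(\eta)$. Lemma \ref{lem:gain} and \eqref{eq:annulus} give
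\[
[m_l]\lesssim2^{-j}\big(2^{js-|j-k|/2}+1+2^{j+ka}\big)\lesssim2^{ja-|j-k|/2}+2^{ka}.
\]

\emph{ii) The case $j=0$ or $k\ge j+4$.} Put
\[
m_l=\begin{cases}\displaystyle\int_0^1\partial_l\sigma(\eta+t\xi)\,dt,&s<1,\\[10pt]
\displaystyle\int_0^1\big(\partial_l\sigma(\eta+t\xi)-\partial_l\sigma(\eta)\big)dt-\xi_l\frac{\sigma(\xi)-1}{|\xi|^2},&s>1.\end{cases}
\]
These functions are smooth on $\R^{2d}$, which takes care of the finitely many pairs with $j=0$, $k\le3$. For $k\ge j+4$ we rescale as in Lemma \ref{lem:gain}, with the roles of $\xi$ and $\eta$ exchanged. If $s<1$, this gives $[m_l]\lesssim2^{ka}$. If $s>1$, we first write the difference in the integral in terms of second derivatives of $\sigma$, and obtain
\[
[m_l]\lesssim2^{j+k(s-2)}+2^{ja}=2^{ka-(k-j)}+2^{ja}.
\]
Each of these bounds implies the required one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comm} for $s\neq1$]
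Let $h$ be the result of applying to $(f,g)$ the multiplier with symbol $\tilde b(\xi,\eta)\varphi_N(\xi)\varphi_N(\eta)$. The commutator $J^s(f^Ng^N)-f^NJ^sg^N$ equals $h$ if $s<1$. If $s>1$, it equals
\begin{equation}\label{eq:commsplit}
h+(J^sf^N-f^N)g^N-s\sum_l\partial_lf^N\cdot\partial_lJ^{s-2}g^N.
\end{equation}
By Lemma \ref{lem:comm}, $h$ is a sum over $l$ of series as in Proposition \ref{prop:sum}, with one parameter and $0\le j,k\le N+1$. The factors are $f_j=\Delta_j\partial_lf^N$ and $g_k=\Delta_kg^N$. Put
\[
F_0=\sum_l(\partial_lf)^{**},\quad F_1=(J^sf)^{**},\quad G_0=g^{**},\quad G_1=(J^{s-1}g)^{**}+\sum_l(\partial_lJ^{s-2}g)^{**}.
\]
Rescaling gives $\|\xi_l\psi_j/\sigma\|_\B\lesssim2^{-ja}$ and $\|(1+|\eta|^2)^{-a/2}\psi_k\|_\B\lesssim2^{-ka}$. So, by \eqref{eq:conv},
\[
f_j^*\lesssim\min(F_0,2^{-ja}F_1),\qquad g_k^*\lesssim\min(G_0,2^{-ka}G_1).
\]
Proposition \ref{prop:sum}(a) yields $K_{t,\rho}(h)\lesssim\int_0^t(F_0G_1+F_1G_0)^\rho$. The other terms in \eqref{eq:commsplit} satisfy the same bound by \eqref{eq:basic} and \eqref{eq:conv}; here $f^{**}\lesssim F_1$ because $1/\sigma\in\B$. Let $N\to\infty$, and apply \eqref{eq:HLP} and the inequalities of H\"older and Hardy. We obtain \eqref{eq:comm}, with the additional term $\|\nabla f\|_{p_1}\|\nabla J^{s-2}g\|_{q_1}$ on the right.

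To remove this term, recall that $L^{q_1}(\M)$ is a UMD space for $1<q_1<\infty$, with a constant depending only on $q_1$ \cite{PX}. The symbols $\mu_N=\xi_l(1+|\xi|^2)^{-1/2}\varphi_N$ have integrable kernels, and satisfy $|\partial^\beta\mu_N|\lesssim_\beta|\xi|^{-|\beta|}$ uniformly in $N$. By the vector-valued Mikhlin theorem \cite[Section 5.5]{HNVW}, they are uniformly bounded multipliers on $L^{q_1}(\R^d;L^{q_1}(\M))$. By transference \cite{CW}, the operators $T_{\mu_N}$ have the same $L^{q_1}(\M)$ bound on smooth elements. Applying them to $J^{s-1}g$ and letting $N\to\infty$, we get $\|\nabla J^{s-2}g\|_{q_1}\lesssim\|J^{s-1}g\|_{q_1}$.
\end{proof}

\section{Counterexamples in matrix algebras}\label{sec:counter}

In this section $\tau$ is the usual trace and $e_{jk}$ are the matrix units. If $H$ is diagonal with real entries $\lambda_j$ and $\alpha_u(f)=e^{iuH}fe^{-iuH}$, then $T_me_{jk}=m(\lambda_j-\lambda_k)e_{jk}$. We take $d_i=1$; in higher dimensions the remaining coordinates act trivially.

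\begin{proof}[Proof of Theorem \ref{thm:comm} for $s=1$]
Let $\lambda_0=0$ and $\lambda_j=L^j$ for $1\le j\le N$, where $L$ is large. Put
\[
f=\sum_{j=1}^N\lambda_j^{-1}e_{j0},\qquad g=\sum_{k=1}^Ne_{0k}.
\]
The matrices $\partial f$, $Jf$ and $g$ have rank one, and all their Schatten norms are at most $\sqrt{2N}$. So the right side of \eqref{eq:comm} is $O(N)$. For $1\le j,k\le N$, the $(j,k)$ entry of $J(fg)-fJg$ is
\[
\lambda_j^{-1}\Big(\sqrt{1+(\lambda_j-\lambda_k)^2}-\sqrt{1+\lambda_k^2}\Big),
\]
and the other entries vanish. As $L\to\infty$, this converges to $W_{jk}$, where $W_{jk}=1$ for $j>k$ and $W_{jk}=-1$ for $j\le k$. Subtracting consecutive rows shows that $|\det W|=2^{N-1}$. The inequality between the arithmetic and geometric means, applied to the $r$-th powers of the singular values, gives
\[
\|W\|_r^r\ge N|\det W|^{r/N}\ge N.
\]
Thus \eqref{eq:comm} would imply $N^{1/r}\lesssim N$, which is false for $r<1$.
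\end{proof}

We now justify the claims about paraproducts made in the introduction. Part (b) is a form of the well-known fact that the matrix units are not unconditional in $S_p$ for $p\ne2$.

\begin{proposition}
Let $1\le p,q\le\infty$ and $\frac1p+\frac1q=\frac1r$. The following estimates do not hold uniformly over matrix algebras:
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=.9cm]
\item $\big\|\sum_j\Delta_jf\cdot\Delta_jg\big\|_{r,\infty}\lesssim\|f\|_p\|g\|_q$, when $r<1$;
\item $\big\|\sum_{j,k}\epsilon_{jk}\,\Delta^{(1)}_j\Delta^{(2)}_kf\cdot S^{(1)}_{j-3}S^{(2)}_{k-3}g\big\|_r\lesssim\|f\|_p\|g\|_q$ for all $|\epsilon_{jk}|\le1$, when $p<2$ or $r>2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $\psi_j(\pm2^k)=\delta_{jk}$ for $k\ge1$.

For (a), take $\lambda_0=0$, $\lambda_j=2^j$, $f=\sum_{j=1}^Ne_{j0}$ and $g=\sum_{j=1}^Ne_{0j}$. Then $\|f\|_p\|g\|_q=N$. The paraproduct is a projection of rank $N$, so its quasinorm is $N^{1/r}$.

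For (b), let the two parameters act on $2N\times2N$ matrices through
\[
H_1=\operatorname{diag}(2,\dots,2^N,0,\dots,0),\qquad H_2=\operatorname{diag}(0,\dots,0,2,\dots,2^N).
\]
Let $g$ be the identity, so that $\|g\|_q=(2N)^{1/q}$, and let $f=\sum_{j,k=1}^Nx_{jk}e_{j,N+k}$. The paraproduct is $\sum_{j,k}\epsilon_{jk}x_{jk}e_{j,N+k}$. Choose $\epsilon_{jk}=e^{2\pi ijk/N}$; this matrix has $N$ singular values equal to $\sqrt N$. The ratio of the two sides is comparable to $N^{1/p-1/2}$ for $x_{jk}=1$, and to $N^{1/2-1/r}$ for $x_{jk}=\overline{\epsilon_{jk}}$.
\end{proof}

\section{Proof of Lemma \ref{lem:ball}}\label{sec:ball}

This is the Fourier series argument which gives the sharp range in the scalar case \cite{GO, MS}. We have $\sigma(2^j\zeta)=2^{js}\sigma^\varepsilon(\zeta)$, where $\sigma^\varepsilon(\zeta)=(\varepsilon^2+|\zeta|^2)^{s/2}$ and $\varepsilon=\kappa2^{-j}\in[0,1]$. We must bound $[\sigma^\varepsilon]_{\{|\zeta|\le1\}}$ uniformly in $\varepsilon$. If $s\in2\mathbb N$, then $\sigma^\varepsilon$ is a polynomial of fixed degree with bounded coefficients, and the bound is immediate.

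Otherwise $s>\frac d\rho-d$. Let $\psi=\varphi-\varphi(2\,\cdot)$. On the unit ball,
\[
\sigma^\varepsilon(\zeta)=\begin{cases}\sum_{l\ge0}\sigma^\varepsilon(\zeta)\psi(2^l\zeta),&\kappa=0,\\[3pt]
\sum_{0\le l<j}\sigma^\varepsilon(\zeta)\psi(2^l\zeta)+\sigma^\varepsilon(\zeta)\varphi(2^j\zeta),&\kappa=1.\end{cases}
\]
In the second line we give the last term the index $l=j$. For every term we have $2^l\varepsilon\le1$, with equality for that last term. Hence the $l$-th term has the form $2^{-ls}\chi_l(2^l\zeta)$, where the $\chi_l$ are supported in $\{|\zeta|\le2\}$ and their derivatives of each order are uniformly bounded.

The Fourier coefficients of this term on $[-\pi,\pi]^d$ are therefore
\[
O_M\big(2^{-l(s+d)}(1+2^{-l}|w|)^{-M}\big),\qquad w\in\Z^d,
\]
for every $M$. Taking $M>d/\rho$ and summing $\rho$-th powers, we find that
\[
[\sigma^\varepsilon]_{\{|\zeta|\le1\}}^\rho\lesssim\sum_{l\ge0}2^{-l((s+d)\rho-d)}\lesssim1.
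\]
This proves the lemma. \qed

\end{document}
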